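\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem}
\setenumerate[1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\KKK}{\mathsf{K}}
\newcommand{\Z}{\mathbb{Z}}
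\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\DeclareMathOperator{\Ex}{\mathsf{Ex}}
\DeclareMathOperator{\AR}{\mathsf{AR}}
\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\eff}{\mathsf{eff}}
\numberwithin{equation}{section}

\begin{document}
\title{Auslander's conjecture on relations for Grothendieck groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

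\begin{abstract}
We prove that an order over a complete Cohen-Macaulay local ring has finite Cohen-Macaulay type if and only if Auslander-Reiten sequences generate the relations of its Grothendieck group. This settles a conjecture of Auslander, with no condition on the order, the dimension or the residue field. For an isolated singularity of infinite type we show more: the group of all relations modulo the Auslander-Reiten relations has infinite rank. The same holds for the perpendicular category of a cotilting module over an artin algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\EE$ be a Krull-Schmidt exact category, for instance the category $\modu\Lambda$ of finitely generated modules over an artin algebra. Write $\KKK_0(\EE,0)$ for the free abelian group on the isomorphism classes of indecomposable objects. Every conflation $\xi\colon X\infl Y\defl Z$ defines a relation $[\xi]:=[X]-[Y]+[Z]$. These relations generate a subgroup $\Ex(\EE)$, and the \emph{Grothendieck group} of $\EE$ is $\KKK_0(\EE,0)/\Ex(\EE)$. The \emph{Auslander-Reiten (AR) conflations} generate a subgroup $\AR(\EE)\subseteq\Ex(\EE)$. Our starting point is the following classical result, in which \emph{finite type} means having finitely many indecomposables up to isomorphism.

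\begin{theorem}[\cite{but,relations}]
For an artin algebra $\Lambda$, the category $\modu\Lambda$ is of finite type exactly when $\AR(\modu\Lambda)=\Ex(\modu\Lambda)$.
\end{theorem}

In higher Krull dimension one replaces $\modu\Lambda$ by the category $\CM\Lambda$ of maximal Cohen-Macaulay modules over an order. Finite type still implies $\AR=\Ex$; see \cite{ar1} and \cite[Corollary 4.4]{en}. The converse is known as Auslander's conjecture, cf.\ \cite{relations,hir,ko,en}.

\begin{conjecture}\label{conj}
Let $\Lambda$ be an order over a complete Cohen-Macaulay local ring. If $\AR(\CM\Lambda)=\Ex(\CM\Lambda)$, then $\CM\Lambda$ is of finite type.
\end{conjecture}

Several cases are known. Auslander and Reiten \cite{ar1} treated orders of finite global dimension and one-dimensional complete local domains. Among commutative isolated singularities, Hiramatsu \cite{hir} settled the Gorenstein case, and Kobayashi \cite{ko} showed that $\AR=\Ex$ forces the category of \emph{syzygies} of Cohen-Macaulay modules to be of finite type. The closest earlier work is that of Enomoto \cite[Theorem 4.15, Corollary 5.3]{en}. For orders with at most an isolated singularity, he proved finiteness of syzygies in general, and the conjecture when the order is Gorenstein or has finite global dimension. The general case, even for commutative rings, is left open in \cite[Remark 4.16]{en}. Finiteness of syzygies is strictly weaker than finite type \cite{ko}. Later results for triangulated and extriangulated categories, such as \cite{hau,zz}, assume Hom-finiteness, which $\CM\Lambda$ lacks in positive dimension.

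We prove the conjecture in full.

\begin{theoremi}[{\upshape = Theorem \ref{ordermain}}]\label{thmA}
Let $R$ be a complete Cohen-Macaulay local ring and $\Lambda$ any $R$-order. The following conditions are equivalent.
\begin{enumerate}
\item $\CM\Lambda$ is of finite type.
\item $\AR(\CM\Lambda)=\Ex(\CM\Lambda)$.
\item $\AR(\CM\Lambda)\otimes_\Z\Q=\Ex(\CM\Lambda)\otimes_\Z\Q$.
\end{enumerate}
\end{theoremi}

Condition (3) forces $\Lambda$ to have at most an isolated singularity. For such orders we prove a stronger statement: in infinite type, the AR relations do not suffice even after finitely many further relations are added.

\begin{theoremi}[{\upshape = Theorem \ref{rankmain}}]\label{thmB}
Let $\EE$ be either $\CM\Lambda$ for an $R$-order $\Lambda$ with at most an isolated singularity, or a contravariantly finite resolving subcategory of the module category of an artin algebra such that $\EE$ has an injective cogenerator. Then $\Ex(\EE)/\AR(\EE)$ is zero if $\EE$ is of finite type, and has infinite rank otherwise.
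\end{theoremi}

Here the isolated singularity hypothesis is necessary (Example \ref{ainfty}). The theorem has the following consequence for AR quivers.

\begin{theoremi}[{\upshape = Corollary \ref{orbits}}]\label{thmC}
If $\EE$ is as in Theorem \ref{thmB} and is not of finite type, then its AR quiver has infinitely many components or infinitely many non-periodic $\tau$-orbits. In particular it has infinitely many $\tau$-orbits.
\end{theoremi}

For the whole module category of a finite-dimensional algebra over a perfect field, Theorems \ref{thmB} and \ref{thmC} also follow from the recent theorem of Chang and Tang \cite{ct} that there are infinitely many components in infinite type. Our argument uses neither a ground field nor the second Brauer-Thrall conjecture.

The proof of Theorem \ref{thmB} has three steps. Suppose that $\Ex(\EE)/\AR(\EE)$ has finite rank.
\begin{enumerate}[label={\upshape(\alph*)}]
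\item Outside a finite set, the AR quiver consists of finitely many \emph{acyclic ends} and \emph{tubes}.
\item There is no acyclic end. In the main case, such an end yields a representation-infinite hereditary algebra, whose bricks lift to infinitely many independent relations.
\item A category of infinite type is not covered, up to a finite set, by finitely many tubes. This is shown by comparing the growth of effaceable functors with that of multiplicities.
\end{enumerate}

Section \ref{sec2} fixes the setting and proves a reciprocity law for defects. Steps (a), (b) and (c) occupy Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. The main theorems are deduced in Section \ref{sec6}. Appendix A supplies the fact about hereditary algebras needed in step (b).

\subsection{Notation and conventions}
Throughout, $(R,\mm)$ is a complete Cohen-Macaulay local ring, $\xx$ is a fixed system of parameters, and $|M|$ is the length of an $R$-module $M$. An \emph{$R$-order} is an $R$-algebra $\Lambda$ which is a maximal Cohen-Macaulay $R$-module. It has \emph{at most an isolated singularity} if $\operatorname{gl.dim}\Lambda_\pp=\dim R_\pp$ for all primes $\pp\neq\mm$. Equivalently, every module in $\CM\Lambda$ is locally projective at these primes \cite{isolated}. An artin algebra is a finite product of orders over artinian local rings, and our statements reduce to the factors.

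For exact categories we follow \cite{buhler}. We say that $\EE$ has a \emph{projective generator} $P$ if it has enough projectives and these form $\add P$; an \emph{injective cogenerator} is defined dually. The set of isomorphism classes of indecomposables is $\ind\EE$. Functions on $\ind\EE$ are extended linearly to $\KKK_0(\EE,0)$, and $c_W$ denotes the coefficient of $W\in\ind\EE$. \emph{Almost all} means all but finitely many.

\section{Preliminaries}\label{sec2}

\begin{setting}\label{setting}
In Sections \ref{sec2}--\ref{sec5}, $\Lambda$ is an $R$-order with at most an isolated singularity, and one of the following holds.
\begin{enumerate}[label={\upshape(\Roman*)}]
\item $\EE=\CM\Lambda$.
\item $\dim R=0$, and $\EE$ is a contravariantly finite resolving subcategory of $\modu\Lambda$ with an injective cogenerator.
\end{enumerate}
\end{setting}

Case (II) includes $\{X\mid\Ext_\Lambda^{>0}(X,U)=0\}$ for every cotilting module $U$ \cite{applications}. We use the following standard properties; see \cite{determined,isolated,ab} for (I) and \cite{as,ks,jiao} for (II).
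\begin{enumerate}[label={\upshape(E\arabic*)}]
\item $\EE$ is a Krull-Schmidt exact category with a projective generator and an injective cogenerator. The $R$-modules $\EE(X,Y)$ are finitely generated, and $\Ext^1_\EE(X,Y)$ has finite length.
\item $\EE$ has weak kernels and weak cokernels. Each $Z\in\ind\EE$ has a sink map $\theta Z\to Z$ and a source map $Z\to\theta^-Z$, that is, minimal right and left almost split maps. Each non-projective $Z$ is the end of an AR conflation $\eta_Z\colon\tau Z\infl\theta Z\defl Z$, and dually.
\item The translation $\tau$ is induced by an $R$-linear equivalence $\underline{\EE}\to\overline{\EE}$ between the quotients by projectives and by injectives, and $\Ext^1_\EE(X,\tau Z)$ is naturally Matlis dual to $\underline{\EE}(Z,X)$.
\item There is a function $\ell\colon\ind\EE\to\Z_{>0}$ vanishing on $\Ex(\EE)$, namely $\ell(X):=|X/\xx X|$.
\end{enumerate}
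These properties are self-dual, and Sections \ref{sec3} and \ref{sec4} use nothing else about $\EE$.

Let $\JJ$ be the radical of $\EE$. For $Z\in\ind\EE$ we put
\[
S_Z:=\EE(-,Z)/\JJ(-,Z),\qquad S^Z:=\EE(Z,-)/\JJ(Z,-),\qquad d_Z:=|S_Z(Z)|,
\]
and $r_Z:=[\eta_Z]$ if $Z$ is non-projective. Let $F$ be a finitely generated functor on $\EE$ of either variance. By (E2), each $\rad^nF$ is finitely generated and $F/\rad^nF$ has finite length. Nakayama's lemma therefore gives
\begin{equation}\label{nak}
\rad^nF=\rad^{n+1}F\quad\Longrightarrow\quad\rad^nF=0.
\end{equation}
If the values of $F$ have finite length, we write $|F|$ for the function $X\mapsto|F(X)|$. Then $F$ has finite length exactly when $|F|$ has finite support.

The \emph{defects} of a conflation $\xi\colon X\xrightarrow{f}Y\xrightarrow{g}Z$ are the functors $\xi^*:=\Coker\EE(-,g)$ and $\xi_*:=\Coker\EE(f,-)$. Their values have finite length by (E1). For example $\eta_Z^*=S_Z$ and $(\eta_Z)_*=S^{\tau Z}$. The functor $\xi^*$ vanishes on projectives, and (E3) gives Auslander's defect formula
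\begin{equation}\label{defect}
|\xi^*(W)|=|\xi_*(\tau W)|\qquad\text{for non-projective }W\in\ind\EE.
\end{equation}
Functors of the form $\xi^*$ are called \emph{effaceable}, and they form a category $\eff\EE$. We need the following results of Enomoto.

\begin{proposition}[{\cite[Proposition 2.4, Lemma 2.5, Corollaries 4.4 and 4.8]{en}}]\label{known}
\leavevmode
\begin{enumerate}
\item If $F\in\eff\EE$ and $F'\subseteq F$ is finitely generated, then $F'$ and $F/F'$ are effaceable.
\item The effaceable functors are the finitely presented contravariant functors on $\underline{\EE}$.
\item $\EE$ is of finite type if and only if all effaceable functors have finite length. In that case $\AR(\EE)=\Ex(\EE)$.
\end{enumerate}
\end{proposition}

If $\dim R>0$, the function $|\xi^*|$ need not be determined by $[\xi]$. Its restriction to $\Ex(\EE)$ is, by the following reciprocity law.

\begin{lemma}\label{recip}
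For any two conflations $\xi$ and $\eta$ we have $|\xi^*|([\eta])=|\eta_*|([\xi])$. Consequently, if $\sum_i\lambda_i[\xi_i]=0$ with $\lambda_i\in\Z$, then $\sum_i\lambda_i|\xi_i^*|$ and $\sum_i\lambda_i|(\xi_i)_*|$ vanish on $\Ex(\EE)$.
\end{lemma}
\begin{proof}
Consider the $3\times3$ double complex $\EE(\eta,\xi)$. Its cohomology in the direction of $\xi$ is the three-term complex $\xi^*(\eta)$, and in the direction of $\eta$ it is $\eta_*(\xi)$. In both cases this complex occupies total degrees $2,3,4$. So both numbers equal the Euler characteristic of the total complex.
\end{proof}

Take for $\eta$ the AR conflation starting at a non-injective $W\in\ind\EE$. For any conflation $\xi$, and then for $\xi=\eta_Z$, we obtain
\begin{align}
d_W\,c_W([\xi])&=|\xi^*|(r_{\tau^{-1}W}),\label{coef}\\
d_W\,c_W(r_Z)&=d_Z\,c_Z(r_{\tau^{-1}W}).\label{sym}
\end{align}

Let $\Gamma$ be the AR quiver of $\EE$. Its vertex set is $\ind\EE$. There is an arrow $Y\to Z$ when $Y$ is a summand of $\theta Z$, or equivalently $Z$ is a summand of $\theta^-Y$. Thus $\Gamma$ is locally finite.

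\begin{lemma}\label{fincomp}
If $\Ex(\EE)/\AR(\EE)$ has finite rank, then $\Gamma$ has finitely many components.
\end{lemma}
\begin{proof}
For a component $\CC$, let $\ell_\CC$ equal $\ell$ on $\CC$ and zero elsewhere. It vanishes on $\AR(\EE)$. Any element of $\KKK_0(\EE,0)$ is killed by almost all $\ell_\CC$, so the hypothesis implies that almost all $\ell_\CC$ vanish on $\Ex(\EE)$. If $\CC$ contains no projective and $X\in\CC$, then $\ell_\CC$ is positive on the class of a conflation $\Omega X\infl P\defl X$ with $P$ projective. Hence almost all components contain a projective vertex, and there are only finitely many such vertices.
\end{proof}

\section{The AR quiver outside a finite set}\label{sec3}
The descriptions in this section are modelled on those of Happel, Preiser and Ringel \cite{hpr}, Zhang \cite{zhang} and Liu \cite{liu}. We give direct proofs, since we need the statements for orders and in a slightly different form.

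\begin{definition}\label{tubedef}
Let $a,b>0$ and $h_0$ be integers, and call $h(i,j):=bi-aj$ the \emph{height} of $(i,j)\in\Z^2$. A \emph{tube} is a family of vertices $X_{i,j}$ of $\Gamma$, indexed by the half-plane $h\geq h_0$, with the following properties.
\begin{enumerate}
\item $X_{i,j}=X_{i',j'}$ if and only if $(i-i',j-j')\in\Z(a,b)$.
\item Whenever its four indices lie in the half-plane, there is an AR conflation
\[
X_{i,j}\infl X_{i+1,j}\oplus X_{i,j+1}\defl X_{i+1,j+1}.
\]
\end{enumerate}
\end{definition}
A tube in this sense need not be a whole component. Raising $h_0$ removes only finitely many vertices.

Call a vertex \emph{exceptional} if it is projective, injective, or adjacent to such a vertex. There are finitely many exceptional vertices. For every other vertex $Z$ we have the usual isomorphism $\theta^-Z\cong\tau^{-1}\theta Z$. Together with $\theta\tau^{-1}Z\cong\theta^-Z$, this shows that $\tau$ commutes with $\theta$ and $\theta^-$ away from the exceptional vertices.

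\subsection{Periodic vertices}
A vertex $Z$ is \emph{periodic} if $\tau^rZ=Z$ for some $r>0$.

\begin{lemma}\label{periodic}
If $\Gamma$ has finitely many components, then almost all periodic vertices lie in finitely many disjoint tubes consisting of periodic vertices.
\end{lemma}
\begin{proof}
Form a graph on the periodic $\tau$-orbits, joining two orbits if there is an arrow between them. It is locally finite. Call an orbit exceptional if it contains an exceptional vertex. All neighbours in $\Gamma$ of a non-exceptional periodic orbit are periodic, since a power of $\tau$ permutes them. So a component of our graph either contains an exceptional orbit or comes from a whole component of $\Gamma$. Hence the graph has finitely many components.

Call a non-exceptional orbit $O$ \emph{smooth} if, for $Z\in O$, the object $\theta^-Z$ has exactly two indecomposable summands, lying in two different orbits other than $O$. We claim that almost all members of an infinite path $O_0,O_1,\dots$ of distinct orbits are smooth. Let $m_n\geq1$ be the average of $\ell$ over $O_n$. For large $n$ the orbit $O_n$ is non-exceptional, and averaging $\ell(Z)+\ell(\tau^{-1}Z)=\ell(\theta^-Z)$ gives
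\[
2m_n=m_{n-1}+m_{n+1}+e_n,
\]
where $e_n=0$ if $O_n$ is smooth and $e_n\geq1$ otherwise. So the differences $m_{n+1}-m_n$ decrease by $e_n$ at each step. They stay non-negative because all $m_n$ are positive. This proves the claim.

Choose a rooted spanning tree in each component. Suppose that infinitely many orbits are not smooth. By K\"onig's lemma there is an infinite path from a root along which every orbit has a non-smooth descendant. Far along this path all orbits are smooth, so they have no neighbours off the path and no non-smooth descendants. This is a contradiction.

Thus, up to a finite set, the graph is a finite disjoint union of infinite paths $O_0,O_1,\dots$ of smooth orbits. For such a path choose $Z_n\in O_n$ with arrows $Z_n\to Z_{n+1}$. Then $\theta^-Z_n=Z_{n+1}\oplus\tau^{-1}Z_{n-1}$ for $n\geq1$. A power of $\tau$ fixing $Z_n$ fixes both summands of $\theta^-Z_n$, so all $O_n$ have the same size $r$. The vertices $X_{i,j}:=\tau^{-j}Z_{i-j}$ with $i\geq j$ form a tube with $a=b=r$.
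\end{proof}

\subsection{Non-periodic vertices}
Call a vertex $Z$ \emph{clean} if the vertices $\tau^{-n}Z$, $n\geq0$, are all defined, pairwise distinct and non-exceptional. If $Y$ is adjacent to such a $Z$, then $\tau^{-n}Y$ is defined and adjacent to $\tau^{-n}Z$ for all $n\geq 0$. By local finiteness $Y$ is not periodic, so $\tau^{-n}Y$ is clean for large $n$.

Take all $\tau$-orbits containing a clean vertex. If such an orbit starts at a projective $P$, adjoin formal vertices $\tau^nP$ for $n>0$. Draw an arrow $Y\to Z$ if $\Gamma$ has an arrow $\tau^{-n}Y\to\tau^{-n}Z$ for all large $n$. The result is a stable translation quiver on which $\tau$ acts freely. A clean vertex has the same neighbours in it as in $\Gamma$.

\begin{definition}
The connected components of this quiver are the \emph{right ends} of $\EE$. The \emph{left ends} of $\EE$ are the right ends of $\EE^{\mathrm{op}}$. An end is \emph{acyclic} if it has no oriented cycle.
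\end{definition}

Only finitely many of the orbits above contain a vertex which is not clean, and in each of them these vertices form a set $\{\tau^nB\mid n\geq0\}$. An end consisting of clean vertices is a component of $\Gamma$. So if $\Gamma$ has finitely many components, there are finitely many ends.

\begin{lemma}\label{cyclic}
Let $\Sigma$ be a right end with an oriented cycle. Then $\Sigma$ has finitely many $\tau$-orbits, and there is a tube in $\Sigma$ which meets each of them in a set of the form $\{\tau^{-n}Z\mid n\geq0\}$.
\end{lemma}
\begin{proof}
There is a path $Z_0\to\cdots\to Z_s=\tau^aZ_0$ in $\Sigma$ with $s>0$ and $a\geq0$. Choose one with $s$ minimal, and extend it in both directions by $Z_{k+s}=\tau^aZ_k$. Any $s$ consecutive vertices lie in different orbits. Indeed, if $Z_{k'}=\tau^mZ_k$ with $k<k'<k+s$, then the segment from $Z_k$ to $Z_{k'}$ (when $m\geq0$) or from $Z_{k'}$ to $Z_{k+s}$ (when $m<0$) contradicts minimality.

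Put $b:=a+s$, $h(i,j):=bi-aj$ and $X_{i,j}:=\tau^{-i}Z_{j-i}$. Then Definition \ref{tubedef}(1) holds, $\tau^{-1}X_{i,j}=X_{i+1,j+1}$, and there are arrows from $X_{i,j}$ to the distinct vertices $X_{i+1,j}$ and $X_{i,j+1}$. The $X_{i,j}$ form $s$ orbits and $\tau^{-1}$ raises the height by $s$. So all $X_{i,j}$ of large height are clean.

At large heights put $\delta(i,j):=\ell(X_{i,j+1})-\ell(X_{i,j})$. By (E4),
\[
\delta(i+1,j)-\delta(i,j)=\ell(\theta^-X_{i,j})-\ell(X_{i+1,j}\oplus X_{i,j+1})\geq0.
\]
The inequality is strict exactly when $\theta^-X_{i,j}$ has more than two summands, which depends only on $j-i$ modulo $s$. Suppose that this happens for some residue. Then $\delta(i,j)\to\infty$ as $i\to\infty$, for each $j$. By periodicity, $\delta>0$ at all sufficiently large heights. Decreasing $j$ does not lower the height, so for $h(i,j)\gg0$ the positive integers $\ell(X_{i,j}),\ell(X_{i,j-1}),\dots$ decrease strictly. This is impossible. Hence $\theta^-X_{i,j}=X_{i+1,j}\oplus X_{i,j+1}$ at large heights, and the $X_{i,j}$ exhaust $\Sigma$.

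It remains to show that $a>0$. Suppose $a=0$, fix a large $i$, and let $\xi$ be the direct sum of the AR conflations ending at $X_{i,1},\dots,X_{i,b}$. As $X_{i,j}$ is now periodic in $j$, the class $[\xi]$ telescopes to zero. By Lemma \ref{recip}, $|\xi^*|$ vanishes on $\Ex(\EE)$. But it is positive on the class of $\Omega X_{i,1}\infl P\defl X_{i,1}$ with $P$ projective, a contradiction.
\end{proof}

\begin{proposition}\label{structure}
Suppose that $\Gamma$ has finitely many components and that no left or right end is acyclic. Then almost all vertices of $\Gamma$ lie in finitely many disjoint tubes.
\end{proposition}
\begin{proof}
A finite non-periodic orbit contains a projective, so there are finitely many of these. An infinite orbit belongs to a left or right end. There are finitely many ends, and by Lemma \ref{cyclic} and its dual each has finitely many orbits. So the tubes provided by Lemma \ref{periodic}, Lemma \ref{cyclic} and its dual contain almost all vertices. Two of these tubes can meet only if one comes from a left end and the other from a right end, and then the intersection is finite. Raising $h_0$ makes them disjoint.
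\end{proof}

\section{Acyclic ends}\label{sec4}
This section is devoted to the following result.

\begin{theorem}\label{acyclic}
If $\EE$ has an acyclic left or right end, then $\Ex(\EE)/\AR(\EE)$ has infinite rank.
\end{theorem}

By duality we may fix an acyclic right end $\Sigma$. Write $X\leq Y$ if there is a path, possibly trivial, from $X$ to $Y$ in $\Sigma$. This is a $\tau$-invariant partial order with $\tau X<X$. For $X,Y\in\Sigma$, connectedness gives $X\leq\tau^{-m}Y$ for $m\gg0$. Exchanging $X$ and $Y$ and using acyclicity, we get $X\not\leq\tau^mY$ for $m\gg0$. In particular, any finite subset of $\Sigma$, together with all vertices which are not clean, has an upper bound $B$.

For $X\in\Sigma$ put
\[
\PP(X):=\{Y\in\Sigma\mid X\leq Y\},\qquad\Delta(X):=\PP(X)\setminus\PP(\tau^{-1}X).
\]
The set $\Delta(X)$ meets every orbit of $\Sigma$ exactly once and is closed under predecessors inside $\PP(X)$. Call $X$ \emph{remote} if all vertices of $\PP(X)$ are clean. This holds whenever $X\not\leq B$. For remote $X$, the paths starting at $X$ are the same in $\Sigma$ and in $\Gamma$.

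\subsection{Morphisms modulo the infinite radical}
Put $\II:=\bigcap_n\JJ^n$, $\HH(X,Y):=\EE(X,Y)/\II(X,Y)$ and $g(X,Y):=|\HH(X,Y)|$. If $X,Y$ are indecomposable and $\Gamma$ has no path from $X$ to $Y$, then repeated factorization through sink maps gives $\HH(X,Y)=0$.

Let $X$ be remote. No oriented cycle passes through $X$, so in the same way $\JJ(X,X)=\II(X,X)$. Hence $\mm$ annihilates $\HH(X,Y)$ for every $Y$. It follows that $g(X,Y)$ is finite and that $\II(X,Y)=\JJ^n(X,Y)$ for large $n$. Therefore, for $Z\in\ind\EE$ and $Y\in\EE$, the sink and source maps induce surjections
\begin{equation}\label{div}
\II(X,\theta Z)\defl\II(X,Z),\qquad\II(\theta^-X,Y)\defl\II(X,Y).
\end{equation}
Parts (2) and (3) of the next lemma are a form of the radical layers theorem \cite{it,iy}.

\begin{lemma}\label{green}
Let $X$ be remote.
\begin{enumerate}
\item $g(X,Z)>0$ for $Z\in\Delta(X)$, and $\{V\mid X\leq V\leq Z\}$ is finite for every $Z\in\Sigma$.
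\item For every non-projective $Z\in\ind\EE$, the sequence
\[
0\to\HH(X,\tau Z)\to\HH(X,\theta Z)\to\HH(X,Z)\to S_Z(X)\to0
\]
is exact. Thus $g(X,r_Z)$ equals $d_Z$ if $Z=X$ and is zero otherwise.
\item For every $Y\in\EE$, the following sequence is exact:
\[
0\to\HH(\tau^{-1}X,Y)\to\HH(\theta^-X,Y)\to\HH(X,Y)\to S^X(Y)\to0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{div}, both sequences are exact except possibly at their first terms.

(1) If $Z\in\Delta(X)$ and $Z\neq X$, then $\HH(X,\tau Z)=0$, so $g(X,Z)=g(X,\theta Z)$. Also $g(X,X)>0$. By induction on $n$, for each $Z\in\Delta(X)$ the number of paths of length at most $n$ from $X$ to $Z$ is at most $g(X,Z)$. This proves both assertions for $Z\in\Delta(X)$.

Suppose that the interval from $X$ to some $Z\geq X$ is finite. Then so is the interval from $\tau^{-1}X$ to $\tau^{-1}Z$. Any other vertex between $X$ and $\tau^{-1}Z$ lies below a vertex of $\Delta(X)$ having an arrow into this finite set. So the interval from $X$ to $\tau^{-1}Z$ is finite, and (1) follows by induction.

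(2) For $V\in\ind\EE$ put $U(V):=\II(X,V)$ if $\Gamma$ has a path from $V$ to $Z$, and $U(V):=\EE(X,V)$ otherwise. A morphism from a vertex of the second kind to one of the first kind lies in $\II$. So $U$ is a subfunctor of $\EE(X,-)$. By (1) the quotient has finite length, hence $U$ is finitely generated. Let $f\colon X\to X'$ induce a projective cover $\EE(X',-)\to U$.

If $V$ has a path to $Z$, then $U(V)=(\rad U)(V)$ by \eqref{div}. So no indecomposable summand of $X'$ has a path to $Z$. Since $\PP(X)$ contains no injective, an inflation from $X$ to an injective belongs to $U$ and factors through $f$. Thus $f$ is an inflation \cite[Proposition 7.6]{buhler}. Let $\xi\colon X\infl X'\defl X''$ be the resulting conflation. Then $\xi_*=\EE(X,-)/U$ has finite length, and so does $\xi^*$ by \eqref{defect}.

Suppose that $Z$ is a summand of $X''$. The induced epimorphism $p\colon X'\to Z$ lies in $\II$. Hence $\HH(-,Z)$ is a quotient of $\xi^*$ and has finite length. This gives $\JJ^n(-,Z)=\II(-,Z)$ for all large $n$. By \eqref{nak} we get $\II(-,Z)=0$ and so $p=0$, which is absurd.

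So $Z$ is a summand of neither $X'$ nor $X''$, and the functors $\EE(X',-)$ and $\EE(X'',-)$ are exact on $\eta_Z$. By the exact sequence $0\to\EE(X'',-)\to\EE(X',-)\to U\to0$, so is $U$. On the terms of $\eta_Z$ the functor $U$ agrees with $\II(X,-)$. Hence the complexes $\HH(X,\eta_Z)$ and $\EE(X,\eta_Z)$ have the same homology.

(3) The kernel of the first map has length $\kappa(Y)=g(r_{\tau^{-1}X},Y)-d_Xc_X(Y)$. This function vanishes outside $\PP(X)$. By (2) and \eqref{sym},
\[
\kappa(r_Z)=d_Zc_Z(r_{\tau^{-1}X})-d_Xc_X(r_Z)=0\qquad\text{for }Z\in\PP(X).
\]
Induction along $\leq$, which is possible by (1), gives $\kappa=0$.
\end{proof}

\subsection{Ends with infinitely many orbits}

\begin{proposition}\label{inforb}
If $\Sigma$ has infinitely many $\tau$-orbits, then $\Ex(\EE)/\AR(\EE)$ has infinite rank.
\end{proposition}
\begin{proof}
Otherwise there is a finite set $\GG\subseteq\ind\EE$, containing the projectives, such that $\Ex(\EE)$ lies in the rational span of $\AR(\EE)$ and $\GG$. Choose an upper bound $B\in\Sigma$ for $\GG\cap\Sigma$ and the vertices which are not clean. Put $X:=\tau^{-1}B$, which is remote. Then $[X]+[\Omega X]$ is a rational combination of $\GG$ and of the $r_Z$ with $Z$ in some finite set $\GG'$.

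Each orbit of $\Sigma$ contains a vertex $W$ with $W\leq X$ and $W\not\leq B$. Choose such a $W$ outside $\GG'$. It is remote, and $g(W,-)$ vanishes on $\GG$ because $\PP(W)\cap\GG=\emptyset$. By Lemma \ref{green}(2) it also vanishes on $r_Z$ for $Z\in\GG'$. So $g(W,X)+g(W,\Omega X)=0$. Since $X\in\Delta(W)$, this contradicts Lemma \ref{green}(1).
\end{proof}

\subsection{Ends with finitely many orbits}
Assume now that $\Sigma$ has finitely many orbits. Fix a remote $X$, write $\PP:=\PP(X)$ and $\Delta:=\Delta(X)$, and let $T$ be the direct sum of the vertices of $\Delta$. Put
\[
A:=\EE(T,T),\qquad\fa:=\II(T,T),\qquad H:=A/\fa.
\]
Then $H$ is a finite-dimensional $R/\mm$-algebra. We use two functors from $\EE$ to right $H$-modules,
\[
\Psi:=\HH(T,-)\qquad\text{and}\qquad\Theta:=\EE(T,-)\otimes_AH.
\]
They agree on $\add T$, and $\Psi$ vanishes on indecomposables outside $\PP$.

\begin{lemma}\label{hered}
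The modules $\Psi W$, $W\in\PP$, are indecomposable and pairwise non-isomorphic. The algebra $H$ is connected, hereditary and representation-infinite.
\end{lemma}
\begin{proof}
We show by induction on $W\in\PP$ that $\HH(W,V)\to\Hom_H(\Psi W,\Psi V)$ is bijective for all $V$. For $W\in\Delta$ this is Yoneda's lemma. Otherwise $\tau W\in\PP$, and $\Psi(\eta_W)$ is a short exact sequence by Lemma \ref{green}(2). Apply $\Hom_H(-,\Psi V)$ to it and compare with the sequence of Lemma \ref{green}(3) for $\tau W$. This completes the induction. Since $\II\subseteq\JJ$, the first assertion follows, and $H$ is representation-infinite.

For $Z\in\Delta$, Lemma \ref{green}(2) identifies the radical of the projective module $\Psi Z$ with $\Psi(\theta Z)$. This is projective, because each indecomposable summand of $\theta Z$ lies in $\Delta$ or outside $\PP$. So $H$ is hereditary. It is connected by Lemma \ref{green}(1).
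\end{proof}

Every projective resolution of length at most one of a module $M\in\modu H$ has the form
\[
0\to\Psi T_1\xrightarrow{\Psi f}\Psi T_0\to M\to0
\]
for a morphism $f\colon T_1\to T_0$ in $\add T$. We call $f$ a \emph{lift} of $M$.

\begin{lemma}\label{lift}
There is a module $N_0\in\modu H$ without preprojective summands with the following property. If $\Ext^1_H(M,N_0)=0$, then every lift $f$ of $M$ is part of a conflation $\xi_f\colon T_1\infl T_0\defl C_f$, and
\[
\Theta C_f\cong M,\qquad(\xi_f)_*(W)\cong\Ext^1_H(M,\Theta W)\quad\text{for all }W\in\EE.
\]
If moreover $M$ is indecomposable, then so is $C_f$.
\end{lemma}
\begin{proof}
Regard a right $A$-module $N$ as a contravariant functor on $\add T$. For a lift $f$ of $M$ put $e_f(N):=\Coker N(f)$. This is right exact in $N$, and $e_f(N)=\Ext^1_H(M,N)$ if $N\fa=0$.

\emph{Claim: if $M$ is preprojective, then $e_f(\II(T,Y))=0$ for every $Y\in\EE$.}

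Let $F:=\Coker\EE(f,-)$. The quotient of $F(W)$ by the image of $\II(T_1,W)$ is $\Ext^1_H(M,\Psi W)$. As $M$ is preprojective, $\Ext^1_H(M,-)$ vanishes on almost all indecomposable $H$-modules. So by Lemma \ref{hered} this quotient vanishes for almost all $W\in\ind\EE$. For the remaining $W$ we have $\JJ^n(T_1,W)=\II(T_1,W)$ when $n$ is large. Thus $\rad^nF=\rad^{n+1}F$, and \eqref{nak} shows that every morphism in $\JJ^n(T_1,-)$ factors through $f$. Applying \eqref{div} $n$ times, we can write any element of $\II(T_1,Y)$ as $us$ with $s\in\JJ^n$ and $u\in\II$. Writing $s=s'f$, we see that it is the image of $us'\in\II(T_0,Y)$. The claim follows.

Let $Q$ be an injective cogenerator and put $L:=\II(T,T\oplus\tau T\oplus Q)$. No summand of $\tau T\oplus Q$ lies in $\PP$, so
\[
L=\fa\oplus\EE(T,\tau T)\oplus\EE(T,Q).
\]
Since $\fa\subseteq\rad A$, there is $t$ with $\fa^t\subseteq\mm A$. Define $N_0:=\bigoplus_{0\leq j<t}L\fa^j/L\fa^{j+1}$. For $j\geq1$ the module $L\fa^j$ is a quotient of a finite sum of copies of $\fa$. By the claim, $\Ext^1_H(M,N_0)=0$ for all preprojective $M$. Since $\Ext^1_H(\tau_H^{-1}P,P)\neq0$ for each indecomposable preprojective $P$, the module $N_0$ has no preprojective summand.

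Now let $M$ be any module with $\Ext^1_H(M,N_0)=0$, and let $f$ be a lift. Then $e_f(L/L\fa^t)=0$, so $e_f(L)=\mm\,e_f(L)$, and hence $e_f(L)=0$. We use the three summands of $L$ in turn.

Since $\EE(f,Q)$ is surjective, $f$ is an inflation by \cite[Proposition 7.6]{buhler}. Since $\EE(f,\tau T)$ is surjective, $\xi_f^*(T)=0$ by \eqref{defect}. So $\EE(T,C_f)=\Coker\EE(T,f)$, which gives $\Theta C_f\cong M$. Since $e_f(\fa)=0$, we have $e_f(N\fa)=0$ and $e_f(N)=e_f(N/N\fa)$ for every finitely generated $A$-module $N$. For $N=\EE(T,W)$ this is the formula for $(\xi_f)_*(W)$.

Finally, a non-zero summand $C'$ of $C_f$ receives an epimorphism from $T_0$. So $\EE(T,C')\neq0$, and $\Theta C'\neq0$ by Nakayama's lemma. This proves the last assertion.
\end{proof}

Recall that a \emph{brick} is a module whose endomorphism ring is a division ring.

\begin{proposition}\label{finorb}
If $\Sigma$ has finitely many $\tau$-orbits, then $\Ex(\EE)/\AR(\EE)$ has infinite rank.
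\end{proposition}
\begin{proof}
Let $\UU$ be the extension-closed class of modules $M$ with $\Ext^1_H(M,N_0)=0$, or equivalently $\Hom_H(\tau_H^{-1}N_0,M)=0$. Apply Proposition \ref{brick} successively to $\tau_H^{-1}N_0\oplus M_1\oplus\cdots\oplus M_{j-1}$. We obtain regular bricks $M_1,M_2,\ldots\in\UU$ such that
\[
\Ext^1_H(M_j,M_j)\neq0,\qquad\Hom_H(M_i,M_j)=0\quad\text{for }i<j.
\]
Let $\xi_i$ be the conflation attached to a lift of $M_i$. We show that the $[\xi_i]$ are linearly independent modulo $\AR(\EE)$. Suppose that there is a finite integral relation $\sum_{i\leq j}\lambda_i[\xi_i]=\sum_Z\mu_Zr_Z$ with $\lambda_j\neq0$. By Lemmas \ref{recip} and \ref{lift}, the function
\[
\psi(W):=\sum_{i\leq j}\lambda_i|\Ext^1_H(M_i,\Theta W)|-\sum_Z\mu_Z|S^{\tau Z}(W)|
\]
vanishes on $\Ex(\EE)$.

Put $M:=M_j$ and $M[1]:=M$, and choose inductively non-split extensions
\[
0\to M[n]\to M[n+1]\to M\to0.
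\]
They exist because $\Ext^1_H(M,M[n])$ surjects onto $\Ext^1_H(M,M)$. As $M$ is a brick, the connecting map $\End_H(M)\to\Ext^1_H(M,M[n])$ is injective. Hence
\begin{equation}\label{tower}
\Hom_H(M,M[n])\cong\End_H(M),\qquad\Hom_H(M_i,M[n])=0\quad\text{for }i<j.
\end{equation}
The modules filtered by the brick $M$ form an exact abelian subcategory whose only simple object is $M$ \cite[1.2]{ri1}. In it $M[n]$ has simple socle, so $M[n]$ is indecomposable.

Let $T_1\to T_0$ be a lift of $M$. By the horseshoe lemma, $M[n]\in\UU$ has a lift $T_1^n\to T_0^n$. Lemma \ref{lift} gives conflations $T_1^n\infl T_0^n\defl C_n$ with $\Theta C_n\cong M[n]$, and the $C_n$ are indecomposable and pairwise non-isomorphic. On the one hand,
\[
\psi(C_n)=n\bigl(\psi(T_0)-\psi(T_1)\bigr).
\]
On the other hand, the second sum in $\psi(C_n)$ vanishes for large $n$. The Euler form $|\Hom_H|-|\Ext^1_H|$ is additive on exact sequences, so \eqref{tower} gives
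\[
\psi(C_n)=\lambda_j|\End_H(M)|+n\gamma\qquad\text{for }n\gg0,
\]
with $\gamma$ independent of $n$. Comparing constant terms yields $\lambda_j=0$, a contradiction.
\end{proof}

Propositions \ref{inforb} and \ref{finorb} together prove Theorem \ref{acyclic}.

\section{Tubes}\label{sec5}
This section proves the remaining step.

\begin{theorem}\label{tubes}
If almost all vertices of $\Gamma$ lie in finitely many disjoint tubes, then $\EE$ is of finite type.
\end{theorem}

\subsection{Growth along a tube}
We begin with a substitute for the Harada-Sai lemma for Cohen-Macaulay modules \cite[Chapter 6]{yo}. It needs no common annihilator of the $\Ext$ groups, and hence no hypothesis on the residue field.

\begin{lemma}\label{hs}
Let $X_0\to X_1\to\cdots$ be morphisms between pairwise non-isomorphic indecomposables of $\CM\Lambda$, with $\ell(X_n)$ bounded. Then $X_0/\xx X_0\to X_n/\xx X_n$ is zero for large $n$.
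\end{lemma}
\begin{proof}
Put $Y:=\varinjlim X_n$. Then $Y/\xx Y$ has finite length, and it suffices to show that it is zero. Let $C$ be the $\xx$-adic completion of $Y$. It is a finitely generated $\Lambda$-module with the same associated graded module as $Y$. The sequence $\xx$ is quasi-regular on every $X_n$, hence on $Y$ and on $C$. Thus $C\in\CM\Lambda$. The map $Y\to C$ is bijective modulo $\xx$, so it is surjective by Nakayama's lemma. We show that
\begin{equation}\label{completion}
0\to K\to Y\to C\to0
\end{equation}
splits, where $K$ is the kernel.

The higher Koszul homology of $\xx$ vanishes on $Y$ and on $C$. So the Koszul complex of $\xx$ on $K$ is acyclic, and therefore $\mathbf{R}\Gamma_\mm K=0$. Take a projective presentation $P_1\to P_0\to C\to0$, and let $N$ be the corresponding transpose of $C$. Then $\mathbf{R}\Gamma_\mm(K\otimes^{\mathbf{L}}_\Lambda N)=0$. Both $C$ and $N$ are locally projective away from $\mm$, so $\Tor_i^\Lambda(K,N)$ is $\mm$-torsion for $i>0$. The truncation triangle of $K\otimes^{\mathbf{L}}_\Lambda N$ now shows that $\mathbf{R}\Gamma_\mm(K\otimes_\Lambda N)$ has no cohomology in non-negative degrees. In particular, $K\otimes_\Lambda N$ has no non-zero $\mm$-torsion.

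Apply $\Hom_\Lambda(P_0,-)\to\Hom_\Lambda(P_1,-)$ to \eqref{completion}. The snake lemma gives an exact sequence
\[
\Hom_\Lambda(C,Y)\to\Hom_\Lambda(C,C)\to K\otimes_\Lambda N.
\]
The first map is surjective away from $\mm$. So the second has $\mm$-torsion image and is zero. Hence \eqref{completion} splits. A section $C\to Y$ factors through $X_n$ for all large $n$, so $C$ is a summand of all these $X_n$. This forces $C=0$, and thus $Y/\xx Y=0$.
\end{proof}

Fix a tube and a point $(p,q)$ of its half-plane. On the part of the half-plane with $i\geq p$ and $j\geq q$, we can choose irreducible morphisms
\[
u\colon X_{i,j}\to X_{i+1,j},\qquad v\colon X_{i,j}\to X_{i,j+1}
\]
such that each square commutes and, after one change of sign, gives the AR conflation. To do so, treat the squares in order of increasing $i+j$. The two morphisms leaving $X_{i,j}$ are either already defined or can be chosen freely. They form a source map because $X_{i+1,j}\neq X_{i,j+1}$, and its cokernel supplies the other two sides. We call this a \emph{forward grid} at $(p,q)$. Dually there is a \emph{backward grid} on the part with $i\leq p$ and $j\leq q$. The morphisms are not required to be periodic.

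Let $f\colon\ind\EE\to\Z_{\geq0}$ satisfy $f(r_Z)=0$ for almost all $Z$. At large heights, the differences
\[
\alpha_i:=f(X_{i+1,j})-f(X_{i,j}),\qquad\beta_j:=f(X_{i,j-1})-f(X_{i,j})
\]
depend only on $i$ and only on $j$ respectively. They have periods $a$ and $b$. Since $X_{i+a,j}=X_{i,j-b}$, we have
\begin{equation}\label{slope}
\sigma(f):=\sum_{i\bmod a}\alpha_i=\sum_{j\bmod b}\beta_j.
\end{equation}
We call this number the \emph{slope} of $f$ on the tube. The function $f-\sigma(f)h/(ab)$ is periodic in both indices at large heights. So $\sigma(f)$ is a non-negative integer, and it vanishes exactly when $f$ is bounded on the tube.

\begin{lemma}\label{positive}
On every tube, $\sigma(\ell)>0$.
\end{lemma}
\begin{proof}
Suppose that $\ell$ is bounded on the tube. Let $(i,j+1)$ lie in the half-plane, choose a forward grid at $(i,j)$, and reduce it modulo $\xx$. Conflations remain exact. Hence, for every $n$, the reduction of $u^n\colon X_{i,j}\to X_{i+n,j}$ is injective on the kernel of the reduction of $v\colon X_{i,j}\to X_{i,j+1}$. By Lemma \ref{hs}, this kernel is zero.

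So $\ell(X_{i,j})\leq\ell(X_{i,j+1})$. If equality held, $v$ would be surjective by Nakayama's lemma, with a Cohen-Macaulay kernel on which $\ell$ vanishes. Then $v$ would be invertible, which it is not. The inequality is therefore always strict, and letting $j\to-\infty$ gives a contradiction.
\end{proof}

\subsection{Effaceable functors}
For the rest of the section, assume that almost all vertices lie in finitely many disjoint tubes. We index the tubes by $e$ and write $\sigma_e$ for the slopes.

An effaceable functor $F=\xi^*$ is resolved by the functors represented by the terms of $\xi$. These are exact on $\eta_Z$ unless $\tau Z$ is a summand of a term of $\xi$. So $F$ is exact on almost all AR conflations, and the slopes $\sigma_e(|F|)$ are defined.

\begin{lemma}\label{bounded}
If $F\in\eff\EE$ and $|F|$ is bounded on $\ind\EE$, then $F$ has finite length.
\end{lemma}
\begin{proof}
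The set $\LL:=\{|G|\mid G\in\eff\EE\}$ is closed under sums and under two further operations.

First, we may replace finitely many values by zero. Indeed, let $Z\in\ind\EE$, and let $G'\subseteq G$ be generated by a non-zero element of $G(Z)$. Then $G'/\rad G'\cong S_Z$. By Proposition \ref{known}(1) the functor $(G/G')\oplus\rad G'$ is effaceable, and its length function is $|G|-|S_Z|$. Now repeat.

Second, if $f=|G|\in\LL$ vanishes on injectives, then $f\tau$, extended by zero on projectives, belongs to $\LL$. Indeed, $G$ is then a finitely presented functor on $\overline{\EE}$, and (E3) and Proposition \ref{known}(2) apply.

Suppose that $|F|$ is bounded with infinite support. Let $n>0$ be a common multiple of the numbers $a,b$ of all the tubes. By the operations above, some $f\in\LL$ agrees almost everywhere with $\sum_{k=0}^{n-1}|F|\tau^k$. All slopes of $|F|$ vanish, so by \eqref{slope} this sum is a constant $\kappa_e\geq0$ at large heights in the tube $e$. Not all $\kappa_e$ are zero. Changing finitely many values, we may assume that $f=\kappa_e$ at heights at least $h_1$ in the tube $e$, and $f=0$ elsewhere. Here $h_1$ may be as large as we like. Write $f=|\xi^*|$. We compute $[\xi]$.

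Let $W\in\ind\EE$ be injective. Let $W\to W_1$ be its source map and $W_1\to W_2$ a weak cokernel. These give the beginning of a projective resolution of $S^W$. For large $h_1$, the functor $\xi^*$ vanishes on $W\oplus W_1\oplus W_2$ for each of the finitely many such $W$. Then $\Tor^\EE_k(\xi^*,S^W)=0$ for $k\leq2$. Computing these groups from the resolution of $\xi^*$ given by $\xi$, we see that $S^W$ is exact on $\xi$. So $c_W([\xi])=0$.

The coefficients of the non-injective vertices are given by \eqref{coef}. For large $h_1$ they vanish except at large heights in the tubes. There $d_W$ is a constant $d_e$ on the tube $e$, by \eqref{sym}. Let $\varepsilon$ be the indicator function of $h\geq h_1$. The coefficient of $X_{i,j}$ is
\[
\frac{\kappa_e}{d_e}\bigl(\varepsilon(i,j)-\varepsilon(i+1,j)-\varepsilon(i,j+1)+\varepsilon(i+1,j+1)\bigr).
\]
Let $i_j$ be the largest $i$ with $h(i,j)<h_1$. Then $\varepsilon(i+1,j)-\varepsilon(i,j)$ is $1$ for $i=i_j$ and $0$ otherwise. Therefore
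\[
[\xi]=\sum_e\frac{\kappa_e}{d_e}\sum_{j\bmod b}\bigl([X_{i_j,j-1}]-[X_{i_j,j}]\bigr),
\]
where the inner sum is formed in the tube $e$. Applying $\ell$ and using \eqref{slope}, we get
\[
0=\sum_e\frac{\kappa_e}{d_e}\,\sigma_e(\ell).
\]
This contradicts Lemma \ref{positive}.
\end{proof}

We finish by examining a functor which is simple modulo functors of finite length. Such functors underlie the results of Herzog \cite{he} and Krause \cite{kr} excluding Krull-Gabriel dimension one. For orders, Hiramatsu and Yoshino \cite{hy} study them through their radical and socle series.

\begin{proof}[Proof of Theorem \ref{tubes}]
Suppose that $\EE$ is not of finite type. By Proposition \ref{known}(3) there is an effaceable functor $F$ of infinite length. Choose one for which $\sum_e\sigma_e(|F|)$ is minimal. This sum is additive on short exact sequences, and by Lemma \ref{bounded} it vanishes only for functors of finite length. So for every finitely generated $F'\subseteq F$, either $F'$ or $F/F'$ has finite length.

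Put $F_\infty:=\bigcap_n\rad^nF$. Every finitely generated $F'\subseteq F_\infty$ has finite length. For otherwise $F/F'$ would have finite length, so $\rad^nF\subseteq F'\subseteq\rad^{n+1}F$ for some $n$, and $F$ would have finite length by \eqref{nak}. Thus each element of $F_\infty$ is killed by a power of $\JJ$.

We show that $|F|$ is bounded on each tube, contradicting Lemma \ref{bounded}. Raise $h_0$ so that $F$ is exact on all AR conflations of the tube. Let $c$ be the maximum of $|F|$ on the finitely many vertices with $h_0\leq h<h_0+a+b$. Fix $W=X_{p,q}$.

\emph{Claim 1: $|F_\infty(W)|\leq c$.} Choose a backward grid at $(p,q)$. Let $i(j)$ be the least $i$ with $h(i,j)\geq h_0$, and let $K_{i,j}$ be the kernel of the restriction $F_\infty(X_{i,j})\to F(X_{i(j),j})$ along the morphisms $u$. It suffices to show that every $K_{i,j}$ is zero. The squares commute and $i(j-1)\leq i(j)$, so $F(u)$ and $F(v)$ map $K_{i,j}$ into $K_{i-1,j}$ and $K_{i,j-1}$ whenever they are defined.

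Let $0\neq w\in K_{i,j}$. Then $i>i(j)$, so the square ending at $(i,j)$ lies in the half-plane. By exactness, one of $F(u)w$ and $F(v)w$ is non-zero. Repeating this argument, we see that no power of $\JJ$ kills $w$, a contradiction.

\emph{Claim 2: $|F(W)/F_\infty(W)|\leq c$.} Choose a forward grid at $(p,q)$, and let $j(i)$ be the greatest $j$ with $h(i,j)\geq h_0$. For $j<j(i)$, exactness gives
\[
F(X_{i,j})=F(u)F(X_{i+1,j})+F(v)F(X_{i,j+1}).
\]
Iterating, we write $F(W)$ as a sum of images along paths in the grid which start at $(p,q)$ and either have length $n$ or end at a point $(i,j(i))$. Since $j(i)\geq j(p)$ and the squares commute, a path of the second kind factors through the composite $W\to X_{p,j(p)}$ of morphisms $v$. So $F(W)$ is the sum of $(\rad^nF)(W)$ and the image of $F(X_{p,j(p)})$. For large $n$ we have $(\rad^nF)(W)=F_\infty(W)$, and the claim follows.

Hence $|F|\leq2c$ on the tube, as required.
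\end{proof}

\section{Applications}\label{sec6}
We now combine the three steps.

\begin{theorem}\label{rankmain}
For $\EE$ as in Setting \ref{setting}, the following conditions are equivalent.
\begin{enumerate}
\item $\EE$ is of finite type.
\item $\AR(\EE)=\Ex(\EE)$.
\item $\Ex(\EE)/\AR(\EE)$ has finite rank.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) is Proposition \ref{known}(3), and (2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1): By Lemma \ref{fincomp} the AR quiver has finitely many components, and by Theorem \ref{acyclic} no end is acyclic. By Proposition \ref{structure}, almost all vertices lie in finitely many disjoint tubes. Now apply Theorem \ref{tubes}.
\end{proof}

Conjecture \ref{conj} follows once we remove the hypothesis on the singularity.

\begin{theorem}\label{ordermain}
Let $\Lambda$ be any $R$-order and put $\EE:=\CM\Lambda$. The following conditions are equivalent.
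\begin{enumerate}
\item $\EE$ is of finite type.
\item $\AR(\EE)=\Ex(\EE)$.
\item $\AR(\EE)\otimes_\Z\Q=\Ex(\EE)\otimes_\Z\Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) is \cite[Corollary 4.4]{en}, and (2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1): By Theorem \ref{rankmain} it suffices to show that $\Lambda$ has at most an isolated singularity. Let $\pp\neq\mm$ be a prime. The extension class of an AR conflation is killed by $\mm$, so every AR conflation splits at $\pp$. Given $Z\in\EE$, choose a conflation $\xi\colon\Omega Z\infl P\defl Z$ with $P$ projective. By (3), $n[\xi]\in\AR(\EE)$ for some $n>0$. Localizing the resulting isomorphism of direct sums gives
\[
P_\pp^n\oplus V\cong(\Omega Z)_\pp^n\oplus V\oplus Z_\pp^n
\]
for a finitely generated $\Lambda_\pp$-module $V$. Miyata's theorem \cite{mi} states that a short exact sequence of finitely generated modules over a noetherian algebra splits if its middle term is isomorphic to the sum of its end terms. Apply it to the sum of $\xi_\pp^n$ and $V\infl V\defl0$. We conclude that $Z_\pp$ is projective.
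\end{proof}

\begin{corollary}\label{orbits}
Let $\EE$ be as in Setting \ref{setting}. If its AR quiver has finitely many components and finitely many non-periodic $\tau$-orbits, then $\EE$ is of finite type.
\end{corollary}
\begin{proof}
By Lemmas \ref{periodic} and \ref{cyclic} and their duals, almost all vertices lie in finitely many tubes and finitely many sets $\PP(X)$, where $X$ is a remote vertex of an acyclic end and $\Delta(X)$ is finite. (For a left end we work in $\EE^{\mathrm{op}}$.)

In a tube, the AR relations express each vertex of large height through vertices of smaller height. In $\PP(X)$, they express every vertex through $\Delta(X)$, by Lemma \ref{green}(1) and induction. Hence $\KKK_0(\EE,0)/\AR(\EE)$ is finitely generated, and Theorem \ref{rankmain} applies.
\end{proof}

Unlike Theorem \ref{ordermain}, Theorem \ref{rankmain} does not extend to all orders.

\begin{example}\label{ainfty}
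Let $\Lambda=R=\mathbb{C}[[x,y]]/(x^2)$. The indecomposables of $\CM R$ are $R/(x)$ and the ideals $I_n=(x,y^n)$ for $n\geq0$. The AR conflations are $I_n\infl I_{n-1}\oplus I_{n+1}\defl I_n$ for $n\geq1$; see \cite{sc}. So $\KKK_0(\CM R,0)/\AR(\CM R)$ is generated by $R/(x)$, $I_0$ and $I_1$. Thus $\Ex(\CM R)/\AR(\CM R)$ has finite rank, although $\CM R$ is not of finite type.
\end{example}

\appendix
\section{Bricks over hereditary algebras}
The following statement is assembled from classical results. We include a proof because it is needed over an arbitrary field. We use the basic theory of hereditary artin algebras \cite{dr1,dr2}, \cite[Chapter VIII]{ars}. In this appendix $\tau$ is the AR translation of $H$.

\begin{proposition}\label{brick}
Let $H$ be a connected representation-infinite hereditary artin algebra, and let $N\in\modu H$ have no preprojective summand. Then there is a regular brick $M$ with $\Ext^1_H(M,M)\neq0$ and $\Hom_H(N,M)=0$.
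\end{proposition}
\begin{proof}
Preinjective modules have no non-zero maps to regular ones, so we may assume that $N$ is regular.

\emph{The tame case.} The regular modules form a serial abelian category, which is a direct sum of pairwise orthogonal stable tubes. Each of these contains a brick with self-extensions, namely an indecomposable whose regular length is the rank of the tube. It suffices to show that there are infinitely many tubes.

Suppose not. Let $S$ be the sum of the simple regular modules, which is sincere, and let $\tau^p$ fix all of them, with $p>0$. Let $P$ be an indecomposable preprojective whose defect has minimal absolute value. Then every non-zero map from $P$, or from any $\tau^{-m}P$, to a preprojective module is injective. Take a minimal left $\add S$-approximation $u\colon P\to S'$. Then $S'\neq0$, and $\Hom_H(u,S)$ is bijective because $\End_H(S)$ is semisimple. So $\Coker u$ is preinjective. Since $\tau^{-1}$ is right exact, after applying a power of $\tau^{-p}$ we may assume that $u$ is surjective. Its kernel $K$ is preprojective.

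For large $m$ we have an exact sequence $0\to\tau^{-pm}K\to\tau^{-pm}P\to S'\to0$ and $\Ext^1_H(P,\tau^{-pm}K)=0$. So $u$ lifts to a non-zero map $f\colon P\to\tau^{-pm}P$, and $\Hom_H(f,S)$ is bijective. By the choice of $P$, the map $f$ is injective and $\Coker f$ has no preprojective summand. This cokernel is non-zero and has defect zero, so it is a non-zero regular module. But it has no non-zero map to $S$, a contradiction.

\emph{The wild case.} The quadratic form $q(M)=|\End_H(M)|-|\Ext^1_H(M,M)|$ is non-positive on some non-zero dimension vector. Choose a module with this dimension vector and with $|\End_H|$ minimal. A non-split extension has smaller $|\End_H|$ than the split one, so there are no extensions between complementary summands of this module. Hence one of its indecomposable summands has self-extensions.

Let $M$ be an indecomposable with self-extensions of minimal length. It is regular, and an argument of Ringel \cite{ri2} shows that it is a brick. Otherwise, take a non-zero nilpotent endomorphism $\varphi$ whose image $L$ has minimal length. Then $L\subseteq\Ker\varphi$. Choose an indecomposable summand $K$ of $\Ker\varphi$ such that the projection $L\to K$ is non-zero; it is injective by minimality. We have $\Ext^1_H(L,K)\neq0$ since $M$ is indecomposable. As $H$ is hereditary, $\Ext^1_H(K,K)\neq0$, contrary to the choice of $M$.

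Every $\tau^{-m}M$ is again a regular brick with self-extensions. It remains to prove Kerner's lemma \cite{ke} that $\Hom_H(N,\tau^{-m}M)=0$ for large $m$. If it fails, there are non-zero maps $\tau^mN\to M$ for infinitely many $m$. Their images $L_m$ are regular submodules of $M$, and $\tau^{-m}L_m$ is a quotient of $N$. So for some $m\neq m'$, the pairs $(L_m,\tau^{-m}L_m)$ and $(L_{m'},\tau^{-m'}L_{m'})$ have the same dimension vectors. Then the dimension vector of $L_m$ is periodic under the Coxeter transformation. The sum over its orbit is a positive vector in the radical of $q$, and such a vector exists only if $H$ is tame.
\end{proof}

\end{document}
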